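# The flow of coupling constants to all orders for the 4-dimensional weakly self-avoiding walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauerschmidt, Brydges and Slade computed the flow of coupling constants for the continuous-time weakly self-avoiding walk on $\mathbb Z^4$ to second order. We extend their flow equations and their change of variables to any fixed order, with remainder estimates that are non-perturbative and uniform in the scale. We then show that, in variables defined directly from the walk, the flow is triangular and autonomous to that order, and we compute its two-loop coefficient. As an application, we expand the susceptibility and the second-moment correlation length to any fixed order in inverse logarithms, for sufficiently weak coupling. The first correction to the known leading behaviour is a $\log\log/\log$ term with the predicted coefficient $-17/64$.

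## 1 Introduction

At the upper critical dimension, the effective coupling decays only as the inverse logarithm of the length scale. Each order of the flow of coupling constants is therefore visible in the critical behaviour. The second order determines the logarithmic correction to mean-field scaling, and the higher orders determine the corrections to that logarithm.

For the 4-dimensional weakly self-avoiding walk, Bauerschmidt, Brydges and Slade [III] derived the second-order flow, bounded its coefficients, and made it triangular up to a cubic error. Together with the estimates of Brydges and Slade [I, II, IV, V], this led to the proof in [BBS] that, for small $g>0$, the susceptibility obeys
$$\chi(g,\nu_c+\varepsilon)\sim A_g\,\varepsilon^{-1}\ell^{1/4},\qquad \ell=\log\varepsilon^{-1}.\tag{1.1}$$
In this paper, we extend the bulk flow of [III] to an arbitrary order $k$, with an error of order $k+1$ for the actual model. The simplest consequence is
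$$\chi(g,\nu_c+\varepsilon)=A_g\,\varepsilon^{-1}\ell^{1/4}\Big(1-\frac{17}{64}\frac{\log \ell}{\ell}+O(\ell^{-1})\Big).\tag{1.2}$$
The required smallness of $g$ depends on $k$.

The method of [I]–[V] has since been applied to correlation lengths [BSTW] and critical correlation functions [ST], and has been generalised in [Pa]. For the one-component $\varphi^4$ model, the critical theory was constructed in [GK, FMRS], with Borel summability in [FMRS], and the leading logarithms were obtained in [HT]. To our knowledge, no term beyond (1.1) has previously been proved for the walk.

As formal power series, bounds to all orders are classical. We use Polchinski's equation [Po] with momentum-space norms similar to those of [KKS]; see [BK] for the lattice. The numerical coefficients found below are known from the physics literature [BLZ], and $17/64$ is the value predicted by Duplantier [Du]; see also [GHS]. Our contribution is the control of the remainder.

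Section 2 explains the idea. Section 3 contains the definitions and Section 4 the main results. The proofs occupy Sections 5–7, and the estimates that we import are listed in Section 5.2.

## 2 Perturbative renormalisation with a remainder

This section is motivation only. Let $U_t$ be the effective interaction at length scale $t$, and let $U_t^{(n)}$ be its Taylor term of degree $n$ in the fields. Polchinski's equation expresses the scale derivative of $U_t^{(n)}$ in terms of $U_t^{(2)},\dots,U_t^{(n+2)}$. This hierarchy is exact, but it does not close. To truncate it, one needs an independent bound on a single term of high degree.

Such a bound can be extracted from [V]. In order to control large fields, the remainder there is estimated in a norm in which the rescaled field has size $\bar g^{-1/4}$, where $\bar g$ is the running coupling. Each field derivative at zero thus gains a factor $\bar g^{1/4}$. The number of derivatives in the norm is a free parameter, a freedom used for a different purpose in [BSTW]. We deduce that $U_t^{(n)}=O(\bar g^{n/4})$.

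For $n>4$ this is weaker than perturbation theory suggests, but the exponent tends to infinity with $n$, and this suffices. The truncated hierarchy is then solved to any desired accuracy, with no further large-field analysis.

## 3 Setup and definitions

### 3.1 The walk

Let $X$ be the continuous-time simple random walk on $\mathbb Z^4$ with generator $\Delta$. Let $L_T^x$ be its local time and $I(T)=\sum_x(L_T^x)^2$. Set
$$G(x)=\int_0^\infty E_0\big(e^{-gI(T)}1_{X(T)=x}\big)e^{-\nu T}dT,\qquad \chi=\sum_xG(x),\qquad \xi^2=\frac1{8\chi}\sum_x|x|^2G(x).$$
The critical value $\nu_c$ is characterised by: $\chi<\infty$ if and only if $\nu>\nu_c$. With a tilde denoting a second, independent walk, set
$$\chi_4=\sum_y\iint E_0\otimes E_y\Big(e^{-gI(T)-g\tilde I(\tilde T)}\big(1-e^{-2g\sum_xL_T^x\tilde L_{\tilde T}^x}\big)\Big)e^{-\nu(T+\tilde T)}\,dT\,d\tilde T .$$

These quantities are finite and smooth in $\nu>\nu_c$, and jointly smooth in $g\ge0$, $\nu>0$. Indeed, $|X(T)|$ and the number of translates $y$ for which two paths meet are polynomially bounded in the numbers of jumps. Paths with more than $aT$ jumps are suppressed at an exponential rate that is arbitrarily large when $a$ is large.

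We use the variables
$$s=\log\xi^2,\qquad u=\frac{\chi_4}{4\pi^2\chi^2\xi^4},\qquad \mathcal Y=\frac{\partial\xi^{-2}}{\partial\nu},\qquad \mathcal Z=\frac{\chi}{\xi^2}.\tag{3.1}$$

### 3.2 Fields and covariance decomposition

We follow the notation of [III]. On the torus $\Lambda=\mathbb Z^4/L^N\mathbb Z^4$ there are boson fields $\phi,\bar\phi$ and fermion fields $\psi,\bar\psi$. We write $\tau_x=\phi_x\bar\phi_x+\psi_x\bar\psi_x$ and $\sum_x\tau_{\Delta,x}=(\phi,-\Delta\bar\phi)+(\psi,-\Delta\bar\psi)$. Let $\mathcal V$ be the space of functionals
$$V=\sum_x(g\tau_x^2+z\tau_{\Delta,x}+\nu\tau_x).$$
Gaussian convolution with covariance $C$ is written $\mathbb E_C\theta$. Its generator is
$$\mathcal L_C=\sum_{x,y}C_{xy}(\partial_{\phi_x}\partial_{\bar\phi_y}+\partial_{\psi_x}\partial_{\bar\psi_y}).$$
By [III, Lemma 5.2], $\mathcal L_CV=2gC_{00}\sum_x\tau_x$.

For $0<m<1$, we use the decomposition $(-\Delta+m^2)^{-1}=\int_0^\infty\phi_\sigma^*\,d\sigma/\sigma$ of [Ba] and [III, Section 6.1]. The kernel $\phi^*_\sigma$ is positive semi-definite, invariant under lattice symmetries, and of range at most $\sigma$. It is $O(\sigma)$ for $\sigma\le1$. For $\sigma\geq 1$ it obeys $|\nabla^\alpha\phi_\sigma^*|\le C_{\alpha,a}\,\sigma^{-2-|\alpha|}(1+m\sigma)^{-a}$ for all $\alpha,a$. For $t\in[1,\infty]$, set
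$$w_t=\int_0^{t-1}\phi_\sigma^*\,\frac{d\sigma}\sigma,\qquad \rho_t=\min(t,m^{-1}),\qquad \bar g_t=\frac{g_0}{1+g_0\log\rho_t},\qquad\lambda_t=\bar g_t^{1/2}.$$

A dot denotes $t\partial_t$, and differential equations in $t$ are understood in integrated form. A bound containing $\vartheta_t$ holds with $\vartheta_t=(1+mt)^{-a}$ for every $a$, with an $a$-dependent constant. Thus $\vartheta_t$ absorbs powers of $t/\rho_t$. Summation by parts gives, for all $\alpha,a$,
$$|\partial^\alpha\hat{\dot w}_t(p)|\le C\vartheta_t\,t^{2+|\alpha|}(1+t|p|)^{-a}\qquad(p\in[-\pi,\pi]^4).\tag{3.2}$$

For $\sigma\le t$ we have $1\le\bar g_\sigma/\bar g_t\le1+\log(\rho_t/\rho_\sigma)$. Hence, for $a>0$ and $l\in\mathbb R$,
$$\int_1^t\Big(\frac\sigma t\Big)^{a}\lambda_\sigma^l\frac{d\sigma}\sigma\le C\lambda_t^l,\qquad\int_1^t\vartheta_\sigma\rho_\sigma^a\lambda_\sigma^l\frac{d\sigma}\sigma\le C\rho_t^a\lambda_t^l.\tag{3.3}$$

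### 3.3 Effective interaction and localisation

Fix an order $k\ge2$ and set $M=2k+8$. Given $\mathsf V_0\in\mathcal V$ with coupling constants $(g_0,z_0,\nu_0)$, let $U^{(n)}_{t,N}$ be the degree-$n$ Taylor term at zero field of
$$-\log\mathbb E_{w_t}\theta e^{-\mathsf V_0},$$
where $w_t$ is periodised. Let $U_t^{(n)}$ be its limit as $N\to\infty$, whose existence is part of Proposition 5.3. Set $U_t=\sum_{n=2}^{2M-2}U_t^{(n)}$.

Let $\mathcal E$ be the space of polynomial functionals with terms of degrees $2,4,\dots,2M-2$ which are even forms, supersymmetric, and invariant under lattice symmetries. A term of degree $n$ has finitely many kernels, one for each choice of field species. Their Fourier transforms $\hat F(p)$ are functions on $\{p_1+\dots+p_n=0 \bmod 2\pi\}$. With $p_\Phi\ge4$ the fixed integer of [IV], define
$$\|F\|_t=\max_{|\alpha|\le3}\sup_p\frac{t^{4-n-|\alpha|}|\partial^\alpha\hat F(p)|}{\Pi_t(p)},\qquad\Pi_t(p)=\prod_{i=1}^n(1+t|p_i|)^{p_\Phi},$$
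where the maximum is also taken over degrees and species.

By supersymmetry, the quadratic part of $F\in\mathcal E$ has the form $\sum a(x-y)(\phi_x\bar\phi_y+\psi_x\bar\psi_y)$. By lattice symmetry, $\hat a(p)=\nu+z|p|^2+O(|p|^3)$. On constant fields, the quartic part of $F$ per site equals $g\tau^2$ for some $g$, by [III, Lemma 5.3]. We define $\operatorname{Loc}F\in\mathcal V$ to have these coupling constants $(g,z,\nu)$, and we set $Q=1-\operatorname{Loc}$.

Both projections are bounded uniformly in $t$, and $\|V\|_t\asymp|g|+|z|+t^2|\nu|$ on $\mathcal V$. The *running coupling constants* $(g_t,z_t,\nu_t)$ are those of $V_t=\operatorname{Loc}U_t$. We write
$$v_t=(g_t,z_t,\mu_t),\qquad\mu_t=\rho_t^2\nu_t.$$

### 3.4 The critical trajectory

After a rescaling of the fields by $(1+z_0)^{1/2}$, the theory with parameters $(m^2,g_0,z_0,\nu_0)$ represents the walk with
$$g=\frac{g_0}{(1+z_0)^2},\qquad\nu=\frac{\nu_0+m^2}{1+z_0}.\tag{3.4}$$
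For $L$ large, $\delta$ small and $(m^2,g_0)\in(0,\delta)^2$, critical initial conditions $z_0^c,\nu_0^c=O(g_0)$ are constructed in [BBS, Sections 4 and 7]. For these, $\chi=(1+z_0^c)m^{-2}$. Every pair $(g,\nu_c+\varepsilon)$ with $g,\varepsilon>0$ small arises in this way, with $g_0\asymp g$. We call the corresponding $U_t$ the *critical trajectory*.

Throughout, $L$ and $\delta$ depend on $k$. Unless stated otherwise, constants may depend on $k$ and $L$, but not on $t,N,m,g_0$.

## 4 Main results

### 4.1 Flow of coupling constants

Let $\iota_t=1_{t<1/m}$ and $\eta_t=2\rho_t^2\dot w_{t;00}=O(\vartheta_t)$. We say that a family of polynomial maps $\varphi_t$ of $v=(g,z,\mu)$ is *admissible of order $k$* if
$$\varphi_t(v)=(0,\,0,\,2\iota_t\mu+\eta_tg)+\sum_{2\le|\alpha|\le k}c_{\alpha,t}v^\alpha,\qquad c_{\alpha,t}=O(\vartheta_t).$$

**Theorem 4.1.** *For every $k\ge2$ there are an admissible family $\varphi_t$ of order $k$, and polynomial maps $W_t:\mathcal V\to Q\mathcal E$ with terms of degrees $2,\dots,k$ and with coefficients bounded uniformly in the norms $\|\cdot\|_t$. Both are determined by the covariances alone. On the critical trajectory, for all $t\ge1$, we have $|v_t|=O(\bar g_t)$ and*
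$$\dot v_t=\varphi_t(v_t)+O(\vartheta_t\bar g_t^{\,k+1}),\qquad\|U_t-V_t-W_t(V_t)\|_t=O(\bar g_t^{\,k+1}).$$

The case $k=2$ is a continuous-scale counterpart of the bulk flow and coefficient bounds of [III, Proposition 4.1 and Lemma 6.2], with the remainder estimate of [V]. The maps $\varphi_t$ and $W_t$ are given by the recursion (6.3)–(6.5).

### 4.2 Change of variables and dynamical system

The quadratic change of variables of [III, Proposition 4.3] removes $\mu$ from the equations for $g$ and $z$, and makes the equation for $\mu$ affine. The same can be done to every order.

**Theorem 4.2.** *Let $\varphi_t$ be admissible of any order $k$. There are polynomial maps $T_t(v)=v+O(|v|^2)$, with $T_1=\mathrm{id}$ and with uniformly bounded coefficients that converge as $t\to\infty$, such that for $|v|\le1$,*
$$\dot T_t(v)+DT_t(v)\varphi_t(v)=\bar\varphi_t(T_t(v))+O(\vartheta_t|v|^{k+1}).$$
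*Here, with $y=(g,z)$,*
$$\bar\varphi_t(y,\mu)=\big(f_t(y),\ (2\iota_t+a_t(y))\mu+b_t(y)\big).$$
*The polynomials $f_t,a_t,b_t$ vanish at $0$ and have coefficients $O(\vartheta_t)$, and $f_t$ has no linear term.*

It is suggested in [III] that the change of variables reflects an invariance under changes of the covariance decomposition. The next theorem gives a form of the flow from which the decomposition has disappeared.

**Theorem 4.3.** *There are real numbers $c_{i,l}$, independent of $g$, $k$ and the decomposition, with the following property. Let $k\ge3$, and let $g>0$ be small depending on $k$. Then $s$ is a strictly decreasing function of $\nu$ near $\nu_c$. As $\nu\downarrow\nu_c$, we have $u\sim1/s$ and*
$$\frac{du}{ds}=-u^2+\frac{21}{16}u^3+\sum_{l=4}^kc_{1,l}u^l+O(u^{k+1}),\tag{4.1}$$
$$\frac{d\log\mathcal Y}{ds}=-\frac14u+\sum_{l=2}^kc_{2,l}u^l+O(u^{k+1}),\tag{4.2}$$
$$\frac{d\log\mathcal Z}{ds}=-\frac1{32}u^2+\sum_{l=3}^kc_{3,l}u^l+O(u^{k+1}).\tag{4.3}$$

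The right-hand sides are the Callan–Symanzik functions of the model.

### 4.3 Logarithmic corrections

**Theorem 4.4.** *Let $n\ge1$, and let $g>0$ be small depending on $n$. As $\varepsilon\downarrow0$, with $\ell=\log\varepsilon^{-1}$,*
$$\chi(g,\nu_c+\varepsilon)=A_g\,\varepsilon^{-1}\ell^{1/4}\Big(1+\sum_{i=1}^n\frac{P_i(\log\ell)}{\ell^i}+O_g\Big(\frac{(\log\ell)^{n+1}}{\ell^{n+1}}\Big)\Big).$$
*Here $P_i$ is a polynomial of degree $i$ with leading coefficient $\binom{1/4}{i}(-\frac{17}{16})^i$. Its other coefficients may depend on $g$. An expansion of the same form, with the same leading coefficients, holds for $\xi^2$.*

The case $n=1$ implies (1.2).

## 5 The flow equation and a priori bounds

### 5.1 Polchinski's equation

Let $\mathcal L_t=\mathcal L_{\dot w_t}$ and
$$\mathcal B_t(F,F')=\tfrac12\big(\mathcal L_t(FF')-F\mathcal L_tF'-F'\mathcal L_tF\big).$$
On the torus, $Z_t=\mathbb E_{w_t}\theta e^{-\mathsf V_0}$ obeys the heat equation $\dot Z_t=\mathcal L_tZ_t$. Therefore
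$$\dot U^{(n)}=\mathcal L_tU^{(n+2)}-\sum_{a+b=n+2}\mathcal B_t(U^{(a)},U^{(b)}),\qquad U_1=\mathsf V_0.\tag{5.1}$$

**Lemma 5.1.** *For functionals of bounded degree,*
$$\|\mathcal L_tF\|_t\le C\vartheta_t\|F\|_t,\qquad\|\mathcal B_t(F,F')\|_t\le C\vartheta_t\|F\|_t\|F'\|_t.\tag{5.2}$$
*For $F\in Q\mathcal E$ and $1\le\sigma\le t$,*
$$\|F\|_t\le C(\sigma/t)\|F\|_\sigma.\tag{5.3}$$

*Proof.* A kernel of $\mathcal L_tF$ is a finite linear combination of terms $\int\hat{\dot w}_t(q)\hat F(q,-q,p)\,dq$. By (3.2), $\int|\hat{\dot w}_t(q)|(1+t|q|)^{2p_\Phi}dq\le C\vartheta_tt^{-2}$. This gives the first bound.

A kernel of $\mathcal B_t(F,F')$ is a finite linear combination of terms $\hat F(p_J,-q)\hat{\dot w}_t(q)\hat F'(q,p_{J^c})$ with $q=\sum_{i\in J}p_i$. The decay in (3.2) absorbs the weights in $q$. The powers of $t$ combine as $t^{a-4}t^2t^{b-4}=t^{n-4}$. Leibniz' rule then gives the second bound.

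For (5.3), let $F$ have degree $n$ and $\|F\|_\sigma=1$. The ratio defining $\|F\|_t$ is at most $(\sigma/t)^{n-4+|\alpha|}\Pi_\sigma/\Pi_t$. This suffices if $n+|\alpha|\ge5$. It also suffices if $|p|=\max_i|p_i|\ge1/\sigma$, because then $\Pi_\sigma/\Pi_t\le(2\sigma/t)^{p_\Phi}$.

In the remaining case, $|p|<1/\sigma$ and $d=5-n-|\alpha|\in\{1,2,3\}$. In this region the derivatives of $\hat F$ of order $5-n$ are $O(\sigma)$. Those of lower order vanish at $0$, since $\operatorname{Loc}F=0$. By Taylor's theorem,
$$|\partial^\alpha\hat F(p)|\le C\sigma|p|^d\le C(\sigma/t)\,t^{n-4+|\alpha|}\,\Pi_t(p).\qquad\square$$

### 5.2 Results from the second-order theory

Let $t_0=1$ and $t_j=1+\frac12L^j$ for $j\ge1$. The covariances of [III] are $C_j=w_{t_j}-w_{t_{j-1}}$ for $j<N$. The last covariance $C_N$ is the periodisation of $w_\infty-w_{t_{N-1}}$. We always take $N$ large given $m$, and $j<N$.

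A *polymer* $X$ is a union of $|X|$ blocks $B$ of side $L^j$. Its small-set neighbourhood $X^\square$ has width $O(L^j)$.

The $\Phi_j(\mathfrak h)$ norm of a test function $f$ of $n$ points is $\mathfrak h^{-n}\sup L^{j|\alpha|}|\nabla^\alpha f|$, with at most $p_\Phi$ differences in each argument. The seminorm $\|F\|_{T_\phi(\mathfrak h)}$ is the sum of the dual norms of those Taylor coefficients of $F$ at $\phi$ that involve at most $p_{\mathcal N}$ boson derivatives. It is submultiplicative. Any fixed $p_{\mathcal N}\ge10$ is permitted in [V, Section 1.2], and **we take $p_{\mathcal N}=2M$.**

The remaining notation of [IV, V] is
$$\ell_j=\ell_0L^{-j},\qquad h_j=k_0\tilde g_j^{-1/4}L^{-j},\qquad G_j(X,\phi)=\exp\sum_{B\subset X}\|\phi\|^2_{\Phi_j(B^\square,\ell_j)}.$$
Here $\ell_0,k_0$ are constants, $\tilde g_j\asymp\bar g_{t_j}$, and $\tilde g_j\le2\tilde g_{j+1}$. We write $\omega_j=\Omega^{-(j-j_m)_+}$ for the decay factor beyond the mass scale $j_m=\lfloor\log_Lm^{-1}\rfloor$, with $\Omega>1$ independent of $L$.

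We import the following four facts.

**(R1) Gaussian estimates** ([I, Section 3], [IV]). If $C'$ is a covariance with $\|C'\|_{\Phi_j(\ell_j)}\le1$, then
$$\|\mathbb E_{C'}\theta F\|_{T_0(\mathfrak h)}\le\mathbb E_{C'}\|F\|_{T_\phi(\mathfrak h+\ell_j)}.$$
Also, $\|C_{j+1}\|_{\Phi_j(\ell_j)}\le1$ and $\mathbb E_{C_{j+1}}G_j(X,\phi)\le C^{|X|}$.

**(R2) Representation** ([V, Section 1]). As long as the iterates $(\mathsf V_j,K_j)$ of the renormalisation group map remain in its complex domain $\mathbb D_j$,
$$Z_{t_j}=\sum_XK_j(X)\prod_{B\not\subset X}I_j(B),\qquad I_j(B)=e^{-\mathsf V_j(B)}(1+\mathsf W_j(B)).$$
Here $\mathsf V_j\in\mathcal V$. The term $\mathsf W_j(B)$ is a sum over $x\in B$ of the polynomials of [III, Section 3.5], which lie in the range of $1-\operatorname{Loc}_x$. The form $K_j(X)$ factorises over connected components and depends only on fields in $X^\square$. The forms $\mathsf W_j(B)$ and $K_j(X)$, $X\neq\varnothing$, are gauge invariant and have no constant term. Finally, $\mathsf V_j$ and $K_j(X)$ do not depend on $N$ once $N$ is large given $j$ and $X$.

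**(R3) Large-field bounds** ([IV, Section 2], [V, Section 1]). On $\mathbb D_j$, for connected $X$ and some $a>0$,
$$\|I_j(B)\|_{T_\phi(h_j)}\le CG_j(B,\phi)^{1/2},\qquad\|K_j(X)\|_{T_\phi(h_j)}\le C\omega_j\tilde g_j^{\,3/4+a(|X|-16)_+}G_j(X,\phi).$$
The second bound follows from the condition $\|K_j\|_{\mathcal W_j}=O(\omega_j\tilde g_j^3)$ in the definition of $\mathbb D_j$, since the $\mathcal W_j$ norm dominates $\tilde g_j^{9/4}$ times the large-field norm.

**(R4) The map near the critical trajectory** ([V], [BBS, Sections 6–7]). The critical trajectory obeys $|z_j|+L^{2j}|\nu_j|=O(\omega_j\tilde g_j)$. The domain $\mathbb D_j$ contains the product of complex balls around it, of radii $c\tilde g_j$ in $\mathsf V$ and $c\omega_j\tilde g_j^3$ in $K$.

In the transformed variables $(\check g,\check z,\check\mu)$ of [III, Proposition 4.3], the map has the form $(\check{\mathsf V},K)\mapsto(\bar\varphi_j(\check{\mathsf V})+R_+,K_+)$. The quadratic map $\bar\varphi_j$ has bounded coefficients, and $\check\mu$ enters it only through the term $L^2(1-\frac14\beta_j\check g)\check\mu$ of its last component, with $\beta_j\ge0$. Its first two components are $\check g+O(\check g^2)$ and $\check z+O(\check g^2)$. The maps $R_+,K_+$ are analytic, with
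$$\|D_VR_+\|,\ \|D_VK_+\|\le C\omega_j\tilde g_j^2,\qquad\|D_KR_+\|\le C,\qquad\|D_KK_+\|\le1.$$

### 5.3 Bounds on Taylor coefficients

In order to differentiate in $\nu$, we take $z_0=z_0^c$ and $\nu_0=\nu_0^c+\zeta$, with $\zeta$ complex. Let $r_t=c\,\bar g_tt^{-2}$ with $c$ small. This is a decreasing function of $t$.

**Lemma 5.2.** *If $|\zeta|<r_{t_j}$, then $(\mathsf V_i,K_i)\in\mathbb D_i$ for all $i\le j$.*

*Proof.* Let $L^{2i}a_i$, $L^{2i}b_i$, $L^{2i}c_i$ be the norms of the deviations of $\check\mu_i$, $(\check g_i,\check z_i)$, $K_i$ from their critical values. Then $a_0=|\zeta|$ and $b_0=c_0=0$. Let $\gamma_i=\omega_i\tilde g_i^2$. The critical value of $\check g_i$ is positive. So, while the trajectory remains in the balls of (R4),
$$\begin{aligned}a_{i+1}&\le a_i+C(\gamma_ia_i+b_i+c_i),\\ L^2b_{i+1}&\le2b_i+C(\gamma_ia_i+c_i),\\ L^2c_{i+1}&\le c_i+C\gamma_i(a_i+b_i).\end{aligned}$$
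For large $L$ we have $\gamma_i\le\frac14L^2\gamma_{i+1}$. Also, $\sum_i\gamma_i=O(g_0)$. Choose $C_1,C_2,C_3$ successively large, and then $g_0$ small. Induction gives
$$c_i\le C_1\gamma_i|\zeta|,\qquad b_i\le C_2\gamma_i|\zeta|,\qquad a_i\le\Big(1+C_3\sum_{l<i}\gamma_l\Big)|\zeta|\le2|\zeta|.$$
Since $|\zeta|<r_{t_i}$ for $i\le j$, these bounds keep the trajectory in the balls, which closes the induction. $\square$

**Proposition 5.3.** *Let $n\le2M$ and $|\zeta|<r_t$. The limit $U_t^{(n)}$ exists and is analytic in $\zeta$. It obeys (5.1) if $n<2M$, and*
$$\|U_t^{(n)}\|_t\le C\bar g_t^{\,n/4}.\tag{5.4}$$

*Proof.* Let $j<N$ be maximal with $t_j\le t$, and let $C'=w_t-w_{t_j}$. Then $0\le C'\le C_{j+1}$ as quadratic forms. The Cauchy–Schwarz inequality gives $\|C'\|_{\Phi_j(\ell_j)}\le1$. Since $G_j$ is convex in $\phi$, Jensen's inequality gives $\mathbb E_{C'}G_j(X,\phi)\le C^{|X|}$.

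*Step 1: a polymer gas with small activities.* Fix a small $\kappa>0$, and take $g_0$ small depending on $\kappa$. In particular, $\ell_j\le\kappa h_j$.

Replacing $h_j$ by $2\kappa h_j$ multiplies every non-constant Taylor term by at most $2\kappa$. The constant term of $I_j(B)-1$ at $\phi$ vanishes at $\phi=0$. By the mean value theorem and (R3), it is at most
$$CG_j^{1/2}\|\phi\|_{\Phi_j(B^\square,h_j)}\le C(\ell_j/h_j)G_j.$$
Thus $\|I_j(B)-1\|_{T_\phi(2\kappa h_j)}\le C\kappa\, G_j(B,\phi)$. By (R3) and factorisation, we also have $\|K_j(X)\|_{T_\phi(h_j)}\le\kappa^{|X|}G_j(X,\phi)$ for all $X$.

Expanding $I_j=1+(I_j-1)$ in (R2) gives $Z_t=\sum_YF(Y)$, where
$$F(Y)=\mathbb E_{C'}\theta\sum_{X\subset Y}K_j(X)\prod_{B\subset Y\setminus X}(I_j(B)-1).$$
By (R1), $\|F(Y)\|_{T_0(\kappa h_j)}\le(C\kappa)^{|Y|}$, with $C$ independent of $\kappa$.

*Step 2: the logarithm.* Call two blocks adjacent if their distance is at most $C_0L^{j+1}$, with $C_0$ large. This graph has bounded degree. By the finite range of $C'$, $F$ factorises over the components of $Y$ in this graph. (For $j=N-1$ all blocks are adjacent, so no finite range is needed.)

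The even Taylor polynomials at $0$, modulo terms of degree above $2M$, form a commutative normed algebra. For small $\kappa$, the Mayer series for $\log Z_t$ converges absolutely in this algebra. This follows from the usual criterion [FV, Chapter 5], applied to the activities $e^{|Y|}\|F(Y)\|_{T_0(\kappa h_j)}$. Grouping clusters according to their union gives
$$-\log Z_t=\sum_{Y\text{ connected}}U(Y),\qquad\sup_B\sum_{Y\supset B}e^{|Y|}\|U(Y)\|_{T_0(\kappa h_j)}\le1.\tag{5.5}$$

Each $U(Y)$ depends on the fields within distance $O(L^j)$ of $Y$. By (R2), it is eventually independent of $N$. The kernels therefore converge as $N\to\infty$, with exponential decay that is uniform in $N$ and $\zeta$ and locally uniform in $t$. Analyticity in $\zeta$ and equation (5.1) pass to the limit.

*Step 3: the Fourier transform.* Let $f$ be a bump function at scale $L^j$, supported near the origin, with $\sum_xf(x)=L^{4j}$. By translation invariance, $L^{4j}\partial^\alpha\hat U^{(n)}_t(p)$ is the pairing of the kernel with
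$$f(x_1)\,P_\alpha(x_2-x_1,\dots,x_n-x_1)\,e^{i\sum_lp_l\cdot x_l},$$
where $P_\alpha$ is a monomial of degree $|\alpha|$.

Only polymers $Y$ within distance $O(L^j)$ of the origin contribute. After a smooth cutoff outside the support of $U(Y)$, this test function has $\Phi_j(\kappa h_j)$ norm at most $C(\kappa h_j)^{-n}(|Y|L^j)^{|\alpha|}\Pi_{L^j}(p)$. By (5.5),
$$|\partial^\alpha\hat U_t^{(n)}(p)|\le C\tilde g_j^{\,n/4}L^{j(n-4+|\alpha|)}\Pi_{L^j}(p).$$
In infinite volume $t\asymp L^j$, so this is (5.4). $\square$

**Lemma 5.4.** *For $\zeta=0$, we have $\|V_t\|_t=O(\bar g_t)$. Also, $z_{t_j}\to0$ and $\nu_{t_j}\to0$ as $j\to\infty$.*

*Proof.* By (R2), $U_{t_j}^{(2)}$ is the quadratic part of $\mathsf V_j-\mathsf W_j-\sum_{X\text{ connected}}K_j(X)$.

The quadratic kernel of $\mathsf W_j$ annihilates polynomials of degree at most two, by the defining property of $\operatorname{Loc}_x$ in [II]. So it does not contribute to $z_{t_j}$ or $\nu_{t_j}$. By (R3) and Step 3 above, the $K_j$ term has norm $O(\omega_j\tilde g_j^{3/4}\tilde g_j^{1/2})$. With (R4), this gives
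$$|z_{t_j}|+t_j^2|\nu_{t_j}|=O(\omega_j\tilde g_j).$$

Between $t_j$ and $t_{j+1}$, (5.1), (5.2) and (5.4) give $\|\dot U_t^{(2)}\|_t=O(\bar g_t)$. Finally, $g_t=O(\bar g_t)$ by (5.4). $\square$

### 5.4 The limit $t\to\infty$

**Lemma 5.5.** *At $\zeta=0$, the vector $v_t$ and its first two $\zeta$-derivatives converge as $t\to\infty$. Denote the limiting second-order Taylor polynomial in $\zeta$ by $v_\infty=(g_\infty,z_\infty,\mu_\infty)$. Then, to second order in $\zeta$,*
$$2\pi^2u=\frac{g_\infty}{(1-2\mu_\infty+z_\infty)^2},\qquad m^2\xi^2=\frac{1-2\mu_\infty+z_\infty}{1-\mu_\infty},\qquad\frac{m^2\chi}{1+z_0}=1-\mu_\infty.\tag{5.6}$$
*In particular, at $\zeta=0$ we have $v_\infty=(2\pi^2u,0,0)$ and $\xi=1/m$.*

*Proof.* Constants in this proof may depend on $m$ and $g_0$. Let $n\le4$ and $i\le2$. By (5.1), (5.2), (5.4) and Cauchy's estimate, the Fourier transform of $\partial_\zeta^i\dot U_t^{(n)}$ at $\zeta=0$ has $C^3$ norm $O(t^C\vartheta_t)$. This is integrable in $t$, which gives the convergence.

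Step 3 above applies also on the torus, with $\alpha=0$ and momenta in the dual lattice. It gives the same bound in supremum norm, uniformly in $N$. So the limits $t\to\infty$ and $N\to\infty$ commute, uniformly in the momenta.

Let $C=w_\infty$. Completing the square shows that the generating functional of the connected boson correlations is $(\bar J,CJ)-U_{\infty,N}(CJ)$, with the fermion fields set to zero. The two- and four-point functions are given by one and two walks respectively, the latter summed over the two pairings of endpoints [BBS, ST].

These walk expressions and their $\nu$-derivatives converge pointwise as $N\to\infty$. This follows from dominated convergence, since folding onto the torus can only increase the intersection local time. Hence
$$\frac{\hat G(p)}{1+z_0}=\hat C(p)-\hat C(p)^2\big(m^2\mu_\infty+z_\infty|p|^2+O(|p|^3)\big),\qquad\frac{\chi_4}{(1+z_0)^2}=\frac{2g_\infty}{m^8}.$$
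Comparison with $\hat G(p)=\chi(1-\xi^2|p|^2+\cdots)$ gives (5.6). The last assertion follows from Lemma 5.4. $\square$

## 6 Flow equations to all orders

### 6.1 Proof of Theorem 4.1

We allow any $|\zeta|<r_t$. Then (5.4) holds at all scales up to $t$.

Write $U=V+H$ with $H=QU$. Let $\mathcal N_t(F)$ be $-\mathcal B_t(F,F)$ with its terms of degree above $2M-2$ discarded. Since $\mathcal L_t\mathcal V\subset\mathcal V$, equation (5.1) becomes
$$\dot V=\mathcal F_t(V,H)+\operatorname{Loc}e_t,\qquad\dot H=\mathcal G_t(V,H)+Qe_t,\qquad H_1=0,\tag{6.1}$$
where $e_t=\mathcal L_tU_t^{(2M)}$ and
$$\mathcal F_t=\mathcal L_tV+\operatorname{Loc}\big(\mathcal L_tH+\mathcal N_t(V+H)\big),\qquad\mathcal G_t=Q\mathcal L_tH+Q\mathcal N_t(V+H).$$
By (5.2) and (5.4), $\|U_t\|_t=O(\lambda_t)$ and $\|e_t\|_t=O(\vartheta_t\lambda_t^M)$.

Let $R_{t,\sigma}$ be the solution operator of $\dot H=Q\mathcal L_tH$ on $Q\mathcal E$. Its Dyson series has at most $M$ terms, because $\mathcal L_t$ lowers the degree. Applying (5.3) and (5.2) alternately in each term gives
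$$\|R_{t,\sigma}H\|_t\le C\frac\sigma t\Big(1+\log\frac t\sigma\Big)^M\|H\|_\sigma\le C\Big(\frac\sigma t\Big)^{1/2}\|H\|_\sigma.\tag{6.2}$$

*Construction of $W$.* We seek $W_t=\sum_{l=2}^{M-1}W_{t,l}$, with $W_{t,l}$ homogeneous of degree $l$ in $V$ and $W_1=0$, such that
$$\dot W_t+DW_t\,\mathcal F_t(V,W_t)=\mathcal G_t(V,W_t)$$
modulo terms of degree at least $M$ in $V$. The degree-$l$ part of this equation is
$$\dot W_{t,l}+DW_{t,l}\,\mathcal L_tV=Q\mathcal L_tW_{t,l}+N_{t,l},$$
where $N_{t,l}$ is the degree-$l$ part of
$$Q\mathcal N_t(V+W_t)-DW_t\operatorname{Loc}\big(\mathcal L_tW_t+\mathcal N_t(V+W_t)\big).\tag{6.3}$$
This involves only $W_{t,2},\dots,W_{t,l-1}$. The solution is
$$W_{t,l}(V)=\int_1^tR_{t,\sigma}N_{\sigma,l}\big(e^{-\mathcal L_{w_t-w_\sigma}}V\big)\frac{d\sigma}\sigma.\tag{6.4}$$

The argument of $N_{\sigma,l}$ is $V$ with $\nu$ replaced by $\nu-2g(w_t-w_\sigma)_{00}$. Since $(w_t-w_\sigma)_{00}=O(\sigma^{-2})$, its $\sigma$-norm is at most $C\|V\|_t$. By (6.2) and induction on $l$, we obtain $\|W_{t,l}(V)\|_t\le C\|V\|_t^l$.

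*The remainder.* Let $E_t=H_t-W_t(V_t)$. Subtract the equation for $W$ from (6.1), and use $DW_t(V_t)=O(\lambda_t)$. This gives
$$\|\dot E_t-Q\mathcal L_tE_t\|_t\le C\big(\lambda_t\|E_t\|_t+\lambda_t^M\big),\qquad E_1=0.$$
By (6.2),
$$\|E_t\|_t\le C\int_1^t\Big(\frac\sigma t\Big)^{1/2}\big(\lambda_\sigma\|E_\sigma\|_\sigma+\lambda_\sigma^M\big)\frac{d\sigma}\sigma.$$
We already know that $\|E_t\|_t=O(\lambda_t)$. By (3.3), each substitution into the right-hand side gains a factor $\lambda_t$, until $\|E_t\|_t=O(\lambda_t^M)$ is reached. Therefore
$$\dot V_t=\mathcal F_t\big(V_t,W_t(V_t)\big)+O(\vartheta_t\lambda_t^M).\tag{6.5}$$

We rewrite (6.5) in the variables $v$, recalling that $\vartheta_t$ absorbs powers of $t/\rho_t$. The result is
$$\dot v_t=\varphi_t^*(v_t)+O(\vartheta_t\lambda_t^M)\qquad(|\zeta|<r_t),\tag{6.6}$$
with $\varphi_t^*$ admissible of order $M-1$.

For $\zeta=0$, Lemma 5.4 gives $\|V_t\|_t=O(\bar g_t)$. The terms of degree above $k$ in $\varphi_t^*$ and $W_t$ can then be moved into the remainders. This proves Theorem 4.1. $\square$

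### 6.2 Proof of Theorem 4.2

We use a scale-dependent version of the Poincaré–Dulac procedure. Assign to a monomial $g^az^b\mu^c$ in the $i$-th component of the vector field the *weight* $d=c-1_{i=3}$. We must remove all nonlinear monomials of positive weight.

Suppose that such a monomial has coefficient $\gamma_t=O(\vartheta_t)$. The substitution $v_i\mapsto v_i+h_tg^az^b\mu^c$ changes this coefficient to $\gamma_t+\dot h_t+2d\iota_th_t$. This vanishes for
$$h_t=-\int_1^t\Big(\frac{\rho_\sigma}{\rho_t}\Big)^{2d}\gamma_\sigma\frac{d\sigma}\sigma.$$
By (3.3), $h_t=O(1)$. Also $h_1=0$ and $\dot h_t=O(\vartheta_t)$, so $h_t$ converges.

The substitution does not affect lower degrees. In the same degree, its only other effects come from the linear term $\eta_tg$, and they produce monomials of weight $d-1$. Every new term of higher degree contains $\dot h_t$ or a coefficient of $\varphi_t$ as a factor. It is therefore $O(\vartheta_t)$, as $\iota_t=O(\vartheta_t)$.

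We treat the degrees $2,\dots,k$ in increasing order, and within each degree the positive weights in decreasing order. After finitely many substitutions, only monomials of weight at most $0$ remain. Their sum has the form $\bar\varphi_t$. We take $T_t$ to be the composition of the substitutions. $\square$

## 7 Analysis of the flow equations

### 7.1 Dependence on $\nu$

Apply Theorem 4.2 to $\varphi_t^*$, and write $\check v_t=(y_t,\check\mu_t)=T_t(v_t)$. The next lemma shows that, to high accuracy, a change of $\nu$ moves only $\check\mu$, and moves it linearly.

**Lemma 7.1.** *At $\zeta=0$, for $1\le t\le\infty$,*
$$|\partial_\zeta y_t|\le C\lambda_t^{M-2}\rho_t^2,\qquad|\partial_\zeta^2\check v_t|\le C\lambda_t^{M-4}\rho_t^4.$$

*Proof.* By (6.6), $\dot{\check v}_t-\bar\varphi_t(\check v_t)$ is analytic and $O(\vartheta_t\lambda_t^M)$ on $|\zeta|<r_t$. By Cauchy's estimate, its $i$-th derivative at $0$ is $O(\vartheta_t\lambda_t^{M-2i}\rho_t^{2i})$. In the same way,
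$$|\partial_\zeta^i\check v_t|\le C\lambda_t^{1-2i}t^{2i}.\tag{7.1}$$

The equation for $y$ does not contain $\check\mu$. Hence
$$|\partial_\zeta\dot y|\le C\vartheta\big(\lambda|\partial_\zeta y|+\lambda^{M-2}\rho^2\big),\qquad\partial_\zeta y_1=0.$$
Starting from (7.1) and integrating repeatedly with (3.3), we obtain the first bound.

Now let $x$ be either $\partial_\zeta^2y$, with $a=4$, or $\rho^{-2}\partial_\zeta^2\check\mu$, with $a=2$. The factor $\rho^{-2}$ cancels the term $2\iota_t\check\mu$. Differentiate the equation twice, and use the first bound together with (7.1) for $\partial_\zeta\check\mu$. This gives
$$|\dot x|\le C\vartheta\big(\lambda|x|+\lambda^{M-4}\rho^a\big),\qquad x_1=0.$$
The same iteration gives $|x|\le C\lambda^{M-4}\rho^a$. $\square$

Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the $\nu$-derivatives of $u$, $\log\mathcal Y$, $\log\mathcal Z$, each divided by $\partial_\nu s$. Let $D=-\chi^{-2}\partial_\nu\chi$ and $\lambda=\lambda_\infty$.

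**Lemma 7.2.** *There are numbers $c_{i,l}(m)$, bounded uniformly in $m$ and independent of $g_0$, with the following property. If $\lambda\le D\le2$ on the critical trajectory, then $\mathcal Y\asymp D$ and*
$$\Gamma_i=\sum_{l=0}^kc_{i,l}(m)u^l+O(\bar g_\infty^{\,k+1}).\tag{7.2}$$

*Proof.* Let a prime denote $m^2\partial_\zeta$ at $\zeta=0$. By (3.4), this is a positive multiple of $\partial_\nu$ at fixed $g$. Set $\check D=\check\mu_\infty'$. Lemma 7.1 gives
$$\check v_\infty'=(0,0,\check D)+O(\lambda^{M-2}),\qquad\check v_\infty''=O(\lambda^{M-4}).$$

The map $T_\infty$ has an analytic inverse on a complex ball that does not depend on $m$. By (5.6),
$$D=\mu_\infty'=\check D(1+O(\lambda))+O(\lambda^{M-2}),$$
so $\check D\asymp D$.

By (5.6) again, $u$, $s+\log m^2$ and $\log(\mathcal Z/(1+z_0))$ are given by functions $\mathsf u,\mathsf s,\mathsf z$ of $\check v_\infty$. These functions are independent of $g_0$. They are analytic and uniformly bounded on a fixed ball.

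Let $\partial$ denote the derivative in $\check\mu$. Then $\partial\mathsf s(0)=-1$. The chain rule and $\lambda\le D\le2$ give
$$s'=\check D\big(\partial\mathsf s+O(\lambda^{M-3})\big),\qquad s''=\check D^2\big(\partial^2\mathsf s+O(\lambda^{M-6})\big),$$
and analogous formulas for $u'$ and $(\log\mathcal Z)'$. In particular, $\mathcal Y=-(1+z_0)s'\asymp D$.

Since $\mathcal Y=-e^{-s}\partial_\nu s$, we have $\Gamma_2=s''/(s')^2-1$. Therefore
$$(\Gamma_1,\Gamma_2,\Gamma_3)=\Big(\frac{\partial\mathsf u}{\partial\mathsf s},\ \frac{\partial^2\mathsf s}{(\partial\mathsf s)^2}-1,\ \frac{\partial\mathsf z}{\partial\mathsf s}\Big)\Big|_{T_\infty(2\pi^2u,0,0)}+O(\lambda^{M-6}).$$
The main term is analytic in $u$ and uniformly bounded on a fixed disc. We expand it to order $k$, and use $u=O(\bar g_\infty)$ and $\lambda^{M-6}=\bar g_\infty^{\,k+1}$. $\square$

### 7.2 Convergence of the coefficients

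Let $\mathcal A$ be the algebra of germs at $m=0^+$ of the form $\sum_{i=0}^dF_i(m)(\log m)^i$, where each $F_i$ is a convergent Laurent series in some root of $m$, with finitely many negative powers. This algebra is closed under differentiation.

A bounded element of $\mathcal A$ contains no negative power of $m$, and no logarithm multiplying $m^0$. It therefore converges as $m\downarrow0$, with error $O(m^a)$ for some $a>0$.

**Lemma 7.3.** *Each $c_{i,l}(m)$ is the $l$-th Taylor coefficient in $u$ of $\Gamma_i$, at $u=0$ and fixed $\xi=1/m$. Moreover, $c_{i,l}(m)=c_{i,l}+O(m^a)$ for some constant $c_{i,l}$ and some $a>0$.*

*Proof.* Near $(g,\nu)=(0,m^2)$, with $g\ge0$, we have $2\pi^2u=g+O(g^2)$ and $\xi^{-2}=\nu+O(g)$. So $\Gamma_i$ is a smooth function of $(u,\xi^{-2})$ there.

Fix $m$ and let $g_0\downarrow0$ along the critical trajectories. Then $(g,\nu)\to(0,m^2)$ and $D\to1$. Also $\xi=1/m$, $u\asymp g_0$ and $\bar g_\infty\le g_0$. The first assertion now follows from (7.2) and the uniqueness of Taylor coefficients.

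Next, expand the weights in Section 3.1 in powers of $g$, and apply the Markov property. The Taylor coefficients of $\chi$, $\chi\xi^2$ and $\chi_4$ at $(0,m^2)$ are finite sums of integrals
$$\int_{[-\pi,\pi]^{4r}}\frac{P(p)}{\prod_e\big(m^2-\hat\Delta(p_e)\big)}\,dp.$$
Here $P$ is a trigonometric polynomial, and each $p_e$ is an integer combination of the integration variables.

The integrand is a globally subanalytic function of $(p,m)$. By [CM, Theorem 1.3], which builds on [CLR], a parametric integral of such a function is a finite sum of products of globally subanalytic functions and logarithms of positive globally subanalytic functions. A globally subanalytic function of one variable has a convergent Puiseux expansion at $0^+$ [vdD]. Hence the integrals belong to $\mathcal A$.

The coefficients $c_{i,l}(m)$ are obtained from these integrals by inversion and composition of formal power series. This involves only ring operations, differentiation in $m^2$, and division by powers of $m$. So $c_{i,l}(\cdot)\in\mathcal A$. It is bounded by Lemma 7.2, and the second assertion follows. $\square$

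In particular, the limits $c_{i,l}$ do not depend on $k$, $L$ or the decomposition.

### 7.3 Feynman diagrams

Let $C(x)=(-\Delta+m^2)^{-1}_{0x}$, $s=\log m^{-2}$ and $\mathsf c=1/(16\pi^2)$. Define
$$\mathsf B=\sum_xC(x)^2,\qquad\mathsf S=\sum_x|x|^2C(x)^3,\qquad\mathsf A=\sum_{x,y}C(x)^2C(y)C(x-y).$$

**Lemma 7.4.** *As $m\downarrow0$,*
$$\mathsf B\sim\mathsf cs,\qquad\mathsf S\sim4\mathsf c^2s,\qquad\mathsf A-\tfrac12\mathsf B^2\sim\mathsf c^2s.$$

*Proof.* Integrating the bounds on $\phi^*_\sigma$ gives
$$C(x)=O\big((1+|x|)^{-2}(1+m|x|)^{-1}\big),\qquad\nabla C(x)=O\big((1+|x|)^{-3}\big).$$
By the local central limit theorem, $C(x)\sim c(x):=(4\pi^2|x|^2)^{-1}$ when $|x|\to\infty$ and $m|x|\to0$. The first two formulas follow.

Let $H_{xy}$ equal $1,\frac12,0$ according as $|y|>|x|$, $|y|=|x|$, $|y|<|x|$. Then
$$\mathsf A-\tfrac12\mathsf B^2=\sum_xC(x)^2J(x),\qquad J(x)=\sum_yC(y)\big(C(x-y)-H_{xy}C(y)\big).$$

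Let $a\ge2$. By the gradient bound, the region $|y|>a|x|$ contributes $O(1/a)$ to $J(x)$. The regions $|y|<|x|/a$ and $|x-y|<|x|/a$ contribute $O(a^{-2}+|x|^{-2})$. The rest is a Riemann sum. Thus $J$ is uniformly bounded, and as $|x|\to\infty$ with $m|x|\to0$,
$$J(x)\to\int_{\mathbb R^4}c(y)\big(c(e-y)-1_{|y|>1}c(y)\big)dy=c(e)\int_{|y|<1}c(y)\,dy=\mathsf c.$$
Here $e$ is a unit vector, and we used Newton's theorem for the spherical average of $c(e-y)$.

For fixed $a$, the regions $|x|\le a$ and $m|x|\ge1/a$ contribute $O(1)$ to $\mathsf B$. Hence $\mathsf A-\frac12\mathsf B^2\sim\mathsf c\,\mathsf B$. $\square$

**Lemma 7.5.** *The series $\sum_lc_{i,l}u^l$ begin with $-u^2+\frac{21}{16}u^3$, with $-\frac14u$, and with $-\frac1{32}u^2$, for $i=1,2,3$ respectively.*

*Proof.* By Lemma 7.3 we may compute with formal power series in $g$. In the expansion of the weights, each unordered pair of times constrained to the same site carries a factor $-2g$. We call such a pair a *rung*. Consecutive rung ends along a walk are joined by a free Green function.

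For one walk, this gives
$$\hat G(p)^{-1}=-\hat\Delta(p)+\nu+2gG(0)-4g^2\widehat{G^3}(p)+O(g^3).$$
With $m=1/\xi$, it follows that $G=C+O(g^2)$ and
$$\mathcal Y=1-2g\mathsf B+O(g^2),\qquad\mathcal Z=1-\tfrac12g^2\mathsf S+O(g^3).\tag{7.3}$$

For two walks, $-\chi_4/\chi^4$ is the sum of the amputated diagrams that have at least one rung between the walks and no self-energy insertion, with lines $G$. At first order there is one diagram. At second order there are four, each equal to $\mathsf B$. Two have both rungs between the walks, and two have a self-rung enclosing an end of the connecting rung.

At third order the diagrams are as follows. In the last row, $x$ is the end of the connecting rung and $a,b$ are the self-rungs.

| Rungs between the walks | Self-rungs | Total |
|---|---|---|
| three, in 6 relative orders | none | $2\mathsf B^2+4\mathsf A$ |
| two, in 2 relative orders | one, on either walk, enclosing the first end, the second, or both | $12\mathsf A$ |
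| one | one on each walk | $\mathsf B^2$ |
| one | two on either one walk, ordered $abxba$, $axbab$, $abxab$ or $abaxb$ | $2\mathsf B^2+6\mathsf A$ |

Therefore
$$\frac{\chi_4}{2\chi^4}=g-8\mathsf Bg^2+(20\mathsf B^2+88\mathsf A)g^3+O(g^4).$$
Let $g_R=2\pi^2u=\mathcal Z^2\chi_4/(2\chi^4)$. Then
$$\frac1{g_R}=\frac1g+8\mathsf B-g\Theta+O(g^2),\qquad\Theta=88\big(\mathsf A-\tfrac12\mathsf B^2\big)-\mathsf S.$$
We differentiate this and (7.3) in $s$ at fixed $g$, and obtain
$$\frac{dg_R}{ds}=-8\frac{d\mathsf B}{ds}g_R^2+\frac{d\Theta}{ds}g_R^3+\cdots,\qquad\Gamma_2=-2\frac{d\mathsf B}{ds}g_R+\cdots,\qquad\Gamma_3=-\frac12\frac{d\mathsf S}{ds}g_R^2+\cdots.$$

By Lemma 7.3, the derivatives of $\mathsf B,\Theta,\mathsf S$ converge as $s\to\infty$. Their limits equal those of $\mathsf B/s$, $\Theta/s$, $\mathsf S/s$. By Lemma 7.4, these are $\mathsf c$, $84\mathsf c^2$ and $4\mathsf c^2$. The substitution $u=8\mathsf cg_R$ completes the proof. $\square$

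### 7.4 Proof of Theorem 4.3

Fix $g$ small and let $\varepsilon\downarrow0$. From now on, constants may depend on $g$.

Since $\chi$ is convex in $\nu$, (1.1) and the monotone density theorem give $-\partial_\nu\chi\sim\chi/\varepsilon$. Thus $D\asymp\ell^{-1/4}$. By Lemma 5.5, $s=\log m^{-2}=\log\chi+O(1)\sim\ell$. Hence $\bar g_\infty\le2/s$, $0<u\le C/s$, and $\lambda\le D\le2$ for small $\varepsilon$.

Lemma 7.2 gives $\mathcal Y\asymp s^{-1/4}$. In particular $\mathcal Y>0$, so $s$ is strictly decreasing in $\nu$. Lemmas 7.2, 7.3 and 7.5 give (4.1)–(4.3) with errors $O(s^{-k-1})$. It remains to prove that $q=su\to1$.

Integrating (4.2) and using $\mathcal Y\asymp s^{-1/4}$ gives $\int^su=\log s+O(1)$. Hence $\limsup q\ge1$. By (4.1),
$$s\frac{dq}{ds}=q-q^2+O(1/s).$$
Thus, once $q\ge\frac12$ at a sufficiently large $s$, it remains at least $\frac12$ and converges to $1$. $\square$

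### 7.5 Proof of Theorem 4.4

Take $k=n+2$. Let $\mathsf p(u)$ denote any function that equals a polynomial with positive constant term, up to $O(u^{n+1})$. Let $P$ denote a polynomial. Both may change from one occurrence to the next.

By (4.1), we may use $u$ as the independent variable. Integration of (4.1)–(4.3) gives
$$s=\frac1u-\frac{21}{16}\log u+P(u)+O(u^n),\qquad\mathcal Y=u^{1/4}\mathsf p(u),\qquad\mathcal Z=\mathsf p(u).\tag{7.4}$$

By the definition of $\mathcal Y$, we have $\varepsilon=\int_s^\infty e^{-\sigma}\mathcal Y^{-1}d\sigma$. For real $a$,
$$\int_s^\infty e^{-\sigma}u^a\,d\sigma=e^{-s}u^a+a\int_s^\infty e^{-\sigma}u^{a-1}\frac{du}{d\sigma}\,d\sigma.$$
By (4.1), each such integration by parts gains one power of $u$. The remaining integrals are estimated using $u\sim1/s$. Since $\xi^2=e^s$ and $\chi=\mathcal Z\xi^2$, we obtain
$$\varepsilon\xi^2=u^{-1/4}\mathsf p(u),\qquad\varepsilon\chi=u^{-1/4}\mathsf p(u).\tag{7.5}$$
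The logarithm of the first identity, together with (7.4), gives
$$\ell=\frac1u-\frac{17}{16}\log u+P(u)+O(u^n).$$

Set $y=1/(\ell u)$, $a=1/\ell$ and $b=(\log\ell)/\ell$. Then $y\to1$ and
$$1=y+\tfrac{17}{16}(b+a\log y)+aP(a/y)+O(a^{n+1}).$$
By the implicit function theorem, $y=\mathsf y(a,b)+O(a^{n+1})$, where $\mathsf y$ is analytic at the origin and $\mathsf y(0,b)=1-\frac{17}{16}b$.

By (7.5),
$$\varepsilon\ell^{-1/4}\chi=y^{1/4}\mathsf p(a/y)=F(a,b)+O(a^{n+1}),$$
where $F$ is analytic at the origin and $F(0,b)=F(0,0)(1-\frac{17}{16}b)^{1/4}$. By (1.1), $F(0,0)=A_g$.

The homogeneous part of degree $i$ of $F/A_g$ has the form $\ell^{-i}P_i(\log\ell)$. The leading coefficient of $P_i$ is the coefficient of $b^i$, namely $\binom{1/4}{i}(-\frac{17}{16})^i$. The Taylor remainder after degree $n$ is $O(b^{n+1})$. The proof for $\xi^2$ is the same. $\square$
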